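# On the Header Length of Broadcast Encryption from a Random Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In broadcast encryption from symmetric primitives, a receiver can derive far more keys than it stores. The known lower bounds on the broadcast length count keys in a set system, and so do not cover general methods of derivation. We prove lower bounds in the random oracle model for $N$ users, allowing keys of any polynomial length, any polynomial number of adaptive queries, arbitrary coding and constant decryption error. If the receivers' queries to the key-derivation oracle depend on the recipient set and a public nonce but not on the header, as in the standard constructions, then the header must have $N/\mathrm{polylog}$ bits. This is tight up to the polylogarithmic factor. With no condition on the queries, an $\ell$-bit header with $\ell<\sqrt N/\mathrm{polylog}$ admits an attack with $2^{O(\ell)}\cdot\mathrm{poly}$ queries. The case of unrestricted queries and headers longer than the security parameter is left open.

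## I. Introduction

Broadcast encryption [1] involves a centre and $N$ users, each of whom is given a private key. The centre later picks a set $T$ of recipients and broadcasts a *header*. Every user in $T$ should recover the message, while the users outside $T$ should learn nothing even by pooling their keys. The set $T$ is public and is not charged to the header. Encrypting separately for each recipient gives a header of length linear in $N$, whereas bilinear maps give a constant number of group elements [2]. We ask how short the header can be when only symmetric primitives are available.

The standard symmetric constructions cover $T$ by subsets that each own a key, and use a pseudorandom generator to derive these keys from a few stored ones. The subset difference scheme [3] and its refinements [4], [5] exclude $r$ users with $O(r)$ encryptions. For a typical set $T$, this is still linear in $N$.

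Lower bounds were proved in [6], [7] for schemes built on a system of independent subset keys. They were extended in [8] to a class of subset-cover schemes with derived keys, which contains the generator-based schemes above. These arguments depend on the combinatorial form of the scheme. They do not apply if keys are correlated algebraically, if several values are combined before hashing, or if the header is a code rather than a list of encryptions.

All black-box uses of a symmetric primitive can be studied together in the random oracle model [9]. For the related problem of traitor tracing, a trade-off between key and ciphertext lengths was obtained in [10]. It assumes that key generation does not query the oracle, and it is vacuous for long keys. Private-key inner-product functional encryption was ruled out in [11]. We know of no earlier published lower bound for symmetric broadcast encryption that allows arbitrary oracle-dependent keys.

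Let $Q$ bound the key length and the number of queries of the honest algorithms. Our results are the following.

1. When key derivation does not read the header, the header needs $\Omega(N/\log^4Q)$ bits, and $\Omega(r/\log^4Q)$ bits if at most $r$ users are excluded. Hence no polynomial amount of storage and hashing gives such a scheme a header of $N^{1-\delta}$ bits.
2. Every scheme that resists $2^\kappa$ queries needs $\Omega(\min\{\kappa,\sqrt{N/\log^3Q}\})-O(\log Q)$ header bits, beyond any public randomness.

Both follow from one theorem, whose parameter is the number of header bits that can influence the queries. The attack is static and sees a single header. We do not obtain a black-box separation for all schemes, and Section VI explains what is missing.

The remaining sections are arranged in this way.

- Section II illustrates the problem and the counting idea behind the attack.
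- Section III defines the model.
- Section IV states the lower bounds.
- Section V constructs the attack and states its properties.
- Section VI discusses the open case.

The longer proofs are deferred to the appendices.

## II. Motivation

Storage can be traded for header length at a logarithmic rate, as in [6].

**Example 2.1.** Split the users into groups of size $g$. Give every subset of every group an independent $\kappa$-bit seed, known to its members. To send $M\in\{\pm1\}$, publish a random nonce $R$ and, for each group, the sign $M\cdot G(s,R)$. Here $G$ is the oracle and $s$ is the seed of the recipients in that group. The keys have $2^{g-1}\kappa$ bits and the header has $\lceil N/g\rceil$ bits. For $Q\ge\kappa^2$, keys of length $Q$ therefore allow a header of $O(N/\log Q)$ bits.

Key derivation can save a great deal of storage.

**Example 2.2.** Let $k_{i+1}$ be the hash of $k_i$, and give $k_i$ to user $i$. Then $k_j$ is known exactly to the users $1,\dots,j$, so one stored seed per user serves $N$ recipient sets.

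With branching, a user can reach exponentially many derived values. It is therefore conceivable that exponentially many sets own derivable keys. Without an oracle, this is excluded by a classical entropy argument (cf. [12]).

**Example 2.3.** Suppose every nonempty $T$ has a uniform bit $K_T$ that is known to each member of $T$ and independent of the keys outside $T$. List the sets in order of decreasing size. If $T'$ precedes $T$, then some member of $T'$ lies outside $T$, so the users outside $T$ know $K_{T'}$. Hence all the $K_T$ are independent, and the keys have joint entropy at least $2^N-1$.

We will also order the recipient sets so that each coalition can decrypt for all earlier ones. Two difficulties arise. First, a header can dictate the output of any one user, so we use the vote of a random block of users instead. Second, the oracle supplies unlimited entropy and is correlated with the keys. A coalition does not know which of its own queries were also made during key generation, so it cannot isolate the part of the oracle that the keys depend on. Most of the proof shows that this ignorance hardly affects the vote.

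## III. Problem Formulation

### A. Broadcast encryption

Fix integers $Q\ge N\ge3$. The oracle $G$ is a uniformly random function from strings of length at most $Q$ to $\{\pm1\}$. Longer outputs are obtained by reading one bit at a time. A scheme has three phases.

- **Key generation.** A randomized algorithm makes at most $Q$ queries to $G$ and outputs keys $k_1,\dots,k_N\in\{0,1\}^Q$.
- **Broadcast.** The centre is given $T\subseteq[N]$ and a uniform message $M\in\{\pm1\}$. It publishes a nonce $R$, of any finite length and independent of $G$, key generation, $T$ and $M$. It also publishes a header $C\in\{0,1\}^\ell$, which may depend arbitrarily on all of these, including the whole of $G$.
- **Decryption.** User $i\in T$ outputs $\mathrm{Dec}_i^G(k_i,T,R,C)\in\{\pm1\}$. The algorithm is deterministic and makes at most $Q$ adaptive queries on every input and oracle.

The scheme has *error* $\varepsilon$ if, for all $T$ and $i\in T$, the output differs from $M$ with probability at most $\varepsilon$.

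An adversary names $T$ before key generation. It receives $(k_i: i\notin T)$, $R$ and $C$, and guesses $M$. As in [9], only its oracle queries are counted. The scheme is *$q$-secure* if every adversary with at most $q$ queries succeeds with probability less than $9/16$.

### B. Dependence on the header

**Definition 3.1.** A scheme has *address length* $b$ if there is a function $\alpha(T,R,c)\in\{0,1\}^b$ such that, for all keys and oracles, the queries of $\mathrm{Dec}_i$ depend on the header $c$ only through its *address* $\alpha(T,R,c)$.

Every scheme has address length $\ell$. When $b=0$, a user derives key material from $(k_i,T,R)$ by an arbitrary adaptive procedure, and then combines it with the header by an arbitrary function.

**Remark 3.1.** The model covers the following variations.

- Longer messages can be restricted to one bit, and decryption coins can be placed in $R$.
- Encryption and decryption may use a second random oracle that key generation does not query. Its table is treated as part of $R$, so queries to it may depend on the entire header. Our attack reads the real $R$ only by running $N$ decryptions, and remains query-efficient.
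- A subset-cover scheme derives its subset key from $k_i$ and $T$. It has $b=0$ when the final encryption uses a pad as in Example 2.1, or a second oracle. This includes [3]–[5].

Logarithms are to base 2, and $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants.

## IV. Lower Bounds on the Header Length

### A. Main result

**Theorem 4.1.** For every scheme with header length $\ell$, address length $b$ and error $\varepsilon$, there is an adversary that makes at most $(2^bQ^3)^{17}$ queries and guesses $M$ with probability at least
$$
\frac34-\frac\varepsilon2-O\!\left(\sqrt{\frac{(\ell+1)(b+\log Q)\log^3Q}{N}}\right).\tag{4.1}
$$

*Proof.* See Appendix D. ∎

### B. Consequences

**Corollary 4.1.** A $Q^{68}$-secure scheme with $\varepsilon\le1/4$ and $b\le\log Q$ satisfies
$$\ell+1=\Omega(N/\log^4Q).$$
If the scheme is only required to work for $|T|\ge N-r$, then $\ell+1=\Omega(r/\log^4Q)$.

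*Proof.* Security forces the last term of (4.1) to exceed $1/16$. For the second claim, apply the first to users $1,\dots,r$, keeping all other users in $T$. ∎

By Example 2.1, the first bound is tight for one-bit messages up to a factor $O(\log^3Q)$.

**Corollary 4.2.** Every $2^\kappa$-secure scheme with $\varepsilon\le1/4$ satisfies
$$
\ell\ \ge\ \min\Big\{\kappa/17,\ \Omega\big(\sqrt{N/\log^3Q}\big)\Big\}-3\log Q .
$$

*Proof.* Take $b=\ell$. Either the attack needs more than $2^\kappa$ queries, or the last term of (4.1) exceeds $1/16$. ∎

## V. Construction of the Attack

Throughout, let
$$
\Gamma=2^bQ^3,\qquad t=\lceil3\log Q\rceil,\qquad J=2^t,\qquad
\xi=\sqrt{\frac{(\ell+1)(b+\log Q)\log Q}{N}} .
$$
Then $1/\Gamma\le1/Q\le1/N\le\xi$, and the last term of (4.1) is $O(t\xi)$.

A pair $\tau=(T,R)$ is called a *challenge*. Running all recipients on one challenge, for all addresses, takes at most $2^bNQ\le\Gamma/Q$ queries. For a function $f$ of the header, write $\|f\|=\max_c|f(c)|$.

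### A. Preliminaries on decision trees

If each input is read by at most $m$ of a family of functions, their sum is concentrated, by Shearer's lemma [13]. For adaptive decision trees, the bounds of [14], [15] assume only that each input is read by few trees on average, but lose a polynomial in the depth. Our depth may be much larger than $N$, so we need a logarithmic loss. This is possible when the number of readers is bounded on the actual input.

**Lemma 5.1.** Let $g$ be uniform on $\{\pm1\}^Z$, where $Z$ is finite. For each $c$ in a finite set $\mathcal C$, let $f_{c,1},\dots,f_{c,n}$ be decision trees of depth at most $q$ with values in $[0,1]$. Let $p$ be the probability that, for some $c$, some coordinate is queried on input $g$ by more than $m$ of these $n$ trees. Then
$$
\mathbb E\max_{c}\Big|\sum_{i=1}^n\big(f_{c,i}(g)-\mathbb Ef_{c,i}\big)\Big|
\le2\sqrt{nm\,\ln(2|\mathcal C|+1)\,(1+\ln nq)}+1+np .
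$$

*Proof.* See Appendix A. ∎

### B. Choice of the recipients

Assign the users independently to disjoint *blocks* $A_0,A_0',\dots,A_t,A_t'$. A user joins each of $A_0,A_0'$ with probability $1/12$, and each other block with probability $1/(12t)$. With the remaining probability $2/3$ it is unassigned.

Write $j\in\{0,\dots,J-1\}$ in binary as $j_1\cdots j_t$, most significant bit first. Given the blocks, let $\mathcal D_j$ be the distribution of a challenge with a fresh nonce, in which $T$ consists of

- the block $A_0'$;
- for each $a\ge1$, the block $A_a$ if $j_a=0$, and $A_a'$ if $j_a=1$;
- a uniformly random subset of the unassigned users.

For $j'<j$, let $a(j',j)$ be the first position where they differ. Three properties are immediate.

- **(P1)** Averaged over the blocks, $T$ is uniform. Two sets drawn independently from $\mathcal D_j$ with the same blocks form a $1/3$-correlated pair of uniform strings.
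- **(P2)** If $j_a=0$, then given $T$, its members lie in $A_a$ independently with probability $1/(6t)$.
- **(P3)** The block $A_{a(j',j)}$ is inside $T$ under $\mathcal D_{j'}$ and outside $T$ under $\mathcal D_j$. The block $A_0$ is always outside $T$.

### C. Queries of the coalition

Let $\Sigma$ be the set of points queried in key generation, and let $\omega=(k_1,\dots,k_N,G|_\Sigma)$. A restriction such as $G|_\Sigma$ includes its domain.

Every coalition begins with the same step. It draws $\Gamma^{15}$ independent *sample challenges*, each with a uniform recipient set. For each sample and each address, it runs the decryption of the recipients that lie in $A_0$. Let $U$ be the set of points queried, and put
$$
\mathcal B=(\omega,\ \text{blocks},\ \text{sample challenges},\ G|_U).
$$
Lazy sampling of the oracle gives the following.

- **(P4)** If an algorithm with input $\mathcal B$ queries $G$ on a set $Y$, then given $(\mathcal B,G|_Y)$, the oracle is uniform outside $\Sigma\cup U\cup Y$.

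Next we use the learning of likely queries from [9], [16]. A *view* consists of the blocks, the sample challenges, the keys of some blocks including $A_0$, and the oracle answers obtained so far, including $G|_U$. To *complete* a view, repeatedly query the first unqueried point $x$ with
$$\Pr(x\in\Sigma\mid\text{current view})\ge1/\Gamma .$$
Stop when there is no such point, or after $Q\Gamma^2$ queries.

**Lemma 5.2.** Let $S$ be a set of at most $\Gamma/Q$ points that is independent of $\Sigma$ given a completed view. With probability at least $1-2/Q$, every point of $S\cap\Sigma$ has been queried in that view.

*Proof.* See Appendix B. ∎

For $a\ge1$, let $Y_a$ be the set of new points queried when completing the view that holds the keys of $A_0\cup A_a$ and the answers $G|_U$.

### D. Votes

For an oracle $O$ and a challenge $(T,R)$, define the *vote* as the following function of the header:
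$$
V(O)(c)=\frac1N\sum_{i\in T}\mathrm{Dec}_i^O(k_i,T,R,c)\in[-1,1].
$$

We evaluate votes on a *hybrid oracle* $X$. Given $\mathcal B$ and all answers that the coalition has obtained from $G$, it equals $G$ on $U$ and is uniform elsewhere. Write $X[S]$ for $X$ overwritten by the values of $G$ on $S$. The challenge $\tau\sim\mathcal D_j$ is always independent of $(\mathcal B,G,X)$ given the blocks.

The central fact is that the vote hardly depends on the oracle values that a coalition learns outside $\Sigma\cup U$.

**Proposition 5.1.** Let $Y$ be the set of points queried to $G$ by an algorithm with input $\mathcal B$, where $|Y|\le\Gamma^3$. For every $j$,
$$
\mathbb E\,\big\|V(X[\Sigma\cup Y])-V(X[\Sigma])\big\|=O(\xi).
$$

*Proof.* See Appendix B. ∎

A *hypothesis* $h$ consists of $N$ strings of length $Q$ and a partial oracle on at most $Q$ points. The set $\Omega$ of hypotheses contains $\omega$ and satisfies $\ln|\Omega|=O(Q^2)$. Let $V_h(O)$ be the vote computed with the keys of $h$, on $O$ overwritten by the partial oracle of $h$. In particular, $V_\omega(X)=V(X[\Sigma])$. Define the *loss*
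$$
L_j(h)=\mathbb E\big[\,\|V_h(X)-V_\omega(X)\|\ \big|\ \mathcal B\,\big]\in[0,2],\qquad\tau\sim\mathcal D_j .
$$

If $j_a=0$, the blocks $A_0$ and $A_a$ can estimate this loss for every $h$ without further queries. Let $\hat V_a(c)$ be
$$
\frac{6t}N\sum_{i\in A_a}\mathrm{Dec}_i^{X[Y_a]}(k_i,T,R,c)
$$
truncated to $[-1,1]$. Let $\hat L_{j,a}(h)$ be the expectation of $\|V_h(X)-\hat V_a\|$ over $X$ and $\tau\sim\mathcal D_j$. It is a function of the completed view of $A_0\cup A_a$.

**Proposition 5.2.** If $j_a=0$, then $e_{j,a}:=\max_{h}|\hat L_{j,a}(h)-L_j(h)|$ satisfies $\mathbb E\,e_{j,a}=O(\xi)$.

*Proof.* See Appendix C. ∎

### E. Learning from earlier recipient sets

By (P3), the coalition excluded under $\mathcal D_j$ can compute
$$
\Lambda_j(h)=\sum_{j'<j}\hat L_{j',\,a(j',j)}(h).
$$
It draws $h_j\in\Omega$ with probability proportional to $e^{-\Lambda_j(h)/2}$. This is the exponential weights rule [17], except that different coalitions hold different estimates of the past losses. The binary ordering ensures that each past loss is estimated by at most $t$ blocks in all.

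**Proposition 5.3.** $\displaystyle\frac1{J-1}\sum_{j=0}^{J-2}\mathbb E\,L_j(h_j)=O(t\xi)$.

*Proof.* See Appendix C. ∎

The adversary of Theorem 4.1 proceeds as follows.

1. Draw the blocks, a uniform $j\in\{0,\dots,J-2\}$, and $T$ according to $\mathcal D_j$. Name $T$.
2. Query $U$, and query $Y_a$ for every $a$ with $j_a=1$. Merge these views and complete the result. Let $Y$ be the set of all points queried outside $U$.
3. Draw $h_j$.
4. Let $\tilde X$ be $G$ with its values on $Y$ replaced by fresh signs. On receiving $(R,C)$, output a random sign with mean $V_{h_j}(\tilde X)(C)$.

## VI. Challenges

### A. Limitation

The attack enumerates all $2^b$ addresses. It therefore says nothing when more than about $\kappa$ header bits steer the queries to $G$. For example, a header might reveal a seed that was hashed during key generation, and so unlock further key material.

One could try to replace the enumeration by sample headers from an encryption oracle. These are correlated with $G$, so (P4) fails. The number of samples needed is large enough for the accumulated correlation to exceed what Lemma 5.1 tolerates. We have not overcome this difficulty, and the following remains unproved.

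**Conjecture 6.1.** For schemes secure under chosen-plaintext attack, $\ell\ge N/\mathrm{polylog}\,Q$ for every address length.

### B. Potential improvements

For $b=0$ and one-bit messages, the optimal header length lies between the orders $N/\log^4Q$ and $N/\log Q$. We expect the latter to be correct. For a $\kappa$-bit session key, the constructions spend $\kappa$ bits per subset, while our bound does not grow with the message length. Recovering this factor seems to need an analysis of attacks with exponentially small success probability.

## Appendix A: Proof of Lemma 5.1

We first consider a single family $f_1,\dots,f_n$. Let $S_i(g)$ be the set of coordinates queried by $f_i$ on input $g$. Let $P$ be a distribution with divergence $D$ nats from the uniform distribution. Suppose that, on the support of $P$, each coordinate lies in at most $m$ of the sets $S_i(g)$. We claim that for every $\theta>0$,
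$$
\sum_i(\mathbb E_Pf_i-\mathbb Ef_i)\le2\theta mD+\frac{n(1+\ln nq)}{2\theta}+1.\tag{A.1}
$$

**Allocating the divergence.** Draw $g\sim P$ and reveal its $z=|Z|$ coordinates in an independent uniform order. Let $\mathcal F_k$ be the information after $k$ steps. Put $u_k(x)=\mathbb E_P[g(x)\mid\mathcal F_k]$ for unrevealed $x$, and $u_k(x)=0$ for revealed $x$. Define
$$
w_k(x)=\sum_{s<k}\frac{u_s(x)^2}{z-s}.
$$
A sign with mean $u$ has divergence at least $u^2/2$ from a uniform sign. The next coordinate is uniform among the unrevealed ones, so the chain rule gives
$$
\mathbb E\sum_xw_k(x)\le2D\qquad\text{for all }k.\tag{A.2}
$$

**One tree.** Fix $i$ and drop it from the notation. Define
$$
\varphi_k(g')=f(g')\exp\Big(-\theta\sum_{x\in S(g')}w_k(x)\Big),\qquad \mu_k=\mathbb E_k\,\varphi_k(g').
$$
Here $\mathbb E_k$ averages over a uniform $g'$ that agrees with the $k$ revealed coordinates. Thus $\mu_0=\mathbb Ef$.

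Fix $\mathcal F_k$, which determines $\varphi_{k+1}$, and let $r=z-k$. Put
$$
H=\sum_{x\in S(g')}u_k(x)g'(x),\qquad K=\sum_{x\in S(g')}u_k(x)^2 .
$$
Averaging over the next coordinate and its value gives
$$
\mathbb E[\mu_{k+1}\mid\mathcal F_k]
=\mathbb E_k\Big[\varphi_{k+1}\Big(1+\frac1r\sum_xu_k(x)g'(x)\Big)\Big]
=\mathbb E_k\big[\varphi_{k+1}(1+H/r)\big].
$$
The last equality holds because $\varphi_{k+1}$ depends only on the leaf reached, and given the leaf, the unrevealed and unqueried coordinates are uniform. This observation also underlies the level-one Fourier bounds for decision trees in [18], [19].

Since $\varphi_k=\varphi_{k+1}e^{\theta K/r}\ge\varphi_{k+1}(1+\theta K/r)$ and $0\le\varphi_{k+1}\le1$,
$$
\mathbb E[\mu_{k+1}\mid\mathcal F_k]-\mu_k\le\frac1r\,\mathbb E_k(H-\theta K)_+ .
$$
Each unrevealed coordinate that the tree queries is a fresh uniform sign. Applying $\cosh y\le e^{y^2/2}$ along the path gives $\mathbb E_ke^{2\theta(H-\theta K)}\le1$. Hence $H-\theta K$ exceeds $y$ with probability at most $e^{-2\theta y}$, and the increment above is at most $1/(2\theta r)$.

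Stop at the step $k$ at which $\lfloor z/(nq)\rfloor$ coordinates remain unrevealed. Summing the increments yields
$$
\mathbb E\mu_k\le\mathbb Ef+\frac{1+\ln nq}{2\theta}.
$$
The unrevealed set is independent of $g$, so it meets $S(g)$ with probability at most $1/n$. When it does not, $\mu_k=\varphi_k(g)\ge f(g)-\theta\sum_{x\in S(g)}w_k(x)$. In all cases $\mu_k\ge0$. Therefore
$$
\mathbb E_Pf-\mathbb Ef\le\theta\,\mathbb E\sum_{x\in S(g)}w_k(x)+\frac{1+\ln nq}{2\theta}+\frac1n .
$$
The weights $w_k$ are the same for all trees, and each coordinate is counted at most $m$ times. Summing over $i$ and using (A.2) proves (A.1).

**The maximum.** Now let $g$ be uniform. Set $W(g)=\bot$ on the event of probability $p$ in the lemma. Otherwise let $W(g)$ consist of a maximizing $c$ and the sign of its sum.

For each value $v\ne\bot$, apply (A.1) to the law of $g$ given $W=v$, replacing each $f_{c,i}$ by $1-f_{c,i}$ if the sign is negative. The divergence of this law is $-\ln\Pr(W=v)$. Its average over $v$ is at most the entropy of $W$, which is at most $\ln(2|\mathcal C|+1)$. The event $W=\bot$ contributes at most $np$. Optimizing $\theta$ gives the lemma. ∎

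## Appendix B: Proofs of Lemma 5.2 and Proposition 5.1

### 1. Proof of Lemma 5.2

Each query of the completion finds a new point of $\Sigma$ with conditional probability at least $1/\Gamma$. As $|\Sigma|\le Q$, the expected number of queries is at most $Q\Gamma$. The limit $Q\Gamma^2$ is thus reached with probability at most $1/\Gamma$.

If the limit is not reached, each unqueried point lies in $\Sigma$ with conditional probability less than $1/\Gamma$. A union bound over $S$ gives total failure probability at most $1/\Gamma+1/Q\le2/Q$. ∎

### 2. Points queried by many users

Let $m=\lceil192\ln\Gamma\rceil=O(b+\log Q)$. Call $x$ *popular* for a challenge if, for some address, more than $m$ recipients query $x$ when run on $G$.

**Lemma B.1.** Let $Z$ be determined by $\mathcal B$, with $Z\cap U=\emptyset$ and $|Z|\le\Gamma^4$. For $\tau\sim\mathcal D_j$, the probability that $Z$ contains a popular point is $O(1/\Gamma)$.

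*Proof.* Fix $(\omega,G)$, which is independent of the blocks and the sample challenges. Let $f_x(T)$ be the probability over $R$ that $x$ is popular for $(T,R)$. Let $\pi(x)$ be the mean of $f_x$ for uniform $T$. At most $\Gamma$ points are popular for any challenge, so $\sum_x\pi(x)\le\Gamma$. Call $x$ *heavy* if $\pi(x)\ge\Gamma^{-14}$, and *light* otherwise.

There are at most $\Gamma^{15}$ heavy points. Each is popular for some sample challenge except with probability at most $e^{-\Gamma}$. Given such a sample, the probability that none of its more than $m$ readers lies in $A_0$ is at most $(11/12)^m\le\Gamma^{-16}$. So all heavy points lie in $U$, and hence outside $Z$, except with probability $O(1/\Gamma)$.

For light points we use hypercontractivity [20, Ch. 9]: if $(T,T')$ is a $\rho$-correlated pair of uniform strings, then $\mathbb E f(T)f(T')\le(\mathbb E|f|^{1+\rho})^{2/(1+\rho)}$. Let $p(x)$ be the probability that $x$ is popular under $\mathcal D_j$, given the blocks. By (P1) and $0\le f_x\le1$,
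$$
\mathbb E\,p(x)^2\le\big(\mathbb Ef_x^{4/3}\big)^{3/2}\le\pi(x)^{3/2}.
$$
Summing over light points gives $\mathbb E\sum_{x\text{ light}}p(x)^2\le\Gamma\cdot\Gamma^{-7}$. Given the blocks, $\tau$ is independent of $Z$. By Cauchy–Schwarz, the probability that $Z$ contains a light popular point is at most
$$
\mathbb E\sum_{x\in Z\text{ light}}p(x)\le\sqrt{\Gamma^4\cdot\Gamma^{-6}}=1/\Gamma.\qquad∎
$$

### 3. Proof of Proposition 5.1

The set $Y$ depends on the oracle values on $Y$, so Lemma 5.1 cannot be applied to it directly. We use instead
$$
Z=\{x\notin\Sigma\cup U:\ \Pr(x\in Y\mid\mathcal B)\ge1/\Gamma\},
$$
which is determined by $\mathcal B$ and has at most $\Gamma^4$ points. Let $\bar V(O)$ be the average of $V$ over all oracles that agree with $O$ outside $Z$.

Condition on $\mathcal B$, $\tau$ and the values of $G$ outside $Z$. By (P4), $G|_Z$ is uniform. For each header $c$, the functions $(1+\mathrm{Dec}_i)/2$ for $i\in T$ are decision trees on $G|_Z$ of depth at most $Q$. Pad each family to $N$ trees with constants. Apply Lemma 5.1 with $|\mathcal C|=2^\ell$, and then remove the conditioning. By Lemma B.1 the average of $p$ is $O(1/\Gamma)$, so
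$$
\mathbb E\|V(G)-\bar V(G)\|=O\Big(\sqrt{m(\ell+1)\log Q/N}+1/N+1/\Gamma\Big)=O(\xi).\tag{B.1}
$$

Let $O_0=X[\Sigma]$ and $O_1=X[\Sigma\cup Y]$. By (P4), each of $(\mathcal B,O_0,\tau)$ and $(\mathcal B,O_1,\tau)$ has the same law as $(\mathcal B,G,\tau)$. Thus (B.1) holds for both $O_0$ and $O_1$.

It remains to compare $\bar V(O_0)$ and $\bar V(O_1)$. Overwrite both oracles on $Z$ by the same fresh signs, obtaining $O_0'$ and $O_1'$. These can differ only on $Y\setminus(Z\cup\Sigma\cup U)$.

Given $\mathcal B$, the pair $(O_0',\tau)$ is independent of $Y$. The runs on $O_0'$, over all recipients and addresses, query at most $\Gamma/Q$ points. Each of them lies in $Y\setminus(Z\cup\Sigma\cup U)$ with probability less than $1/\Gamma$. So all the runs on $O_0'$ and $O_1'$ coincide except with probability $1/Q$, and
$$\mathbb E\|\bar V(O_0)-\bar V(O_1)\|\le2/Q.$$
The triangle inequality completes the proof. ∎

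## Appendix C: Proofs of Propositions 5.2 and 5.3

### 1. Proof of Proposition 5.2

By the triangle inequality, $\mathbb E\,e_{j,a}\le\mathbb E\|\hat V_a-V(X[\Sigma])\|$. Let $G'=X[\Sigma\cup Y_a]$, and let $\hat V_a'$ be defined like $\hat V_a$ but with oracle $G'$. We bound three differences.

First, the points queried by $A_a$ on $X[Y_a]$, over all addresses, are independent of $\Sigma$ given the completed view of $A_0\cup A_a$. The oracles $X[Y_a]$ and $G'$ can differ only at points of $\Sigma$ not queried in that view. Lemma 5.2 gives $\mathbb E\|\hat V_a-\hat V_a'\|\le4/Q$.

Second, $(\mathcal B,G',\tau)$ has the same law as $(\mathcal B,G,\tau)$ by (P4). Hence $(\omega,G')$ is independent of the blocks and $\tau$. Condition on $(\omega,G',\tau)$. By (P2), for each $c$ the untruncated difference $\hat V_a'(c)-V(G')(c)$ is a sum of independent centred variables. Their magnitudes and their total variance are at most $6t/N$. Bernstein's inequality and a union bound over the $2^\ell$ headers give
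$$
\mathbb E\|\hat V_a'-V(G')\|=O\Big(\sqrt{t(\ell+1)/N}+t(\ell+1)/N\Big).
$$
Truncation only decreases the difference and also bounds it by 2, so this is $O(\xi)$.

Third, $\mathbb E\|V(G')-V(X[\Sigma])\|=O(\xi)$ by Proposition 5.1. ∎

### 2. Proof of Proposition 5.3

Fix $\mathcal B$ and $G$, and let $E=\sum_j\sum_{a:\,j_a=0}e_{j,a}$.

Passing from $\Lambda_j$ to $\Lambda_{j+1}$ adds an estimate of $L_j$. It also replaces some earlier estimates by other estimates of the same losses. Hence, for all $h$,
$$
\Lambda_{j+1}(h)\ge\Lambda_j(h)+L_j(h)-\Delta_j ,
$$
where $\Delta_j$ is the sum of $e_{j',a}$ over the estimates that enter or leave at this step. For fixed $j'$, the position $a(j',j)$ is non-increasing in $j$. So each estimate enters at most once and leaves at most once, and $\sum_j\Delta_j\le2E$.

Let $\Phi_j=\sum_he^{-\Lambda_j(h)/2}$, and let $\bar L_j$ be the mean of $L_j(h_j)$ over the draw of $h_j$. Since $e^{-y}\le1-y/2$ on $[0,1]$,
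$$
\ln\Phi_{j+1}\le\ln\Phi_j+\Delta_j/2-\bar L_j/4 .
$$
We have $\Phi_0=|\Omega|$. Since $L_j(\omega)=0$ for all $j$, we also have $\Lambda_{J-1}(\omega)\le E$, and so $\Phi_{J-1}\ge e^{-E/2}$. Summing over $j$ gives
$$
\sum_{j=0}^{J-2}\bar L_j\le4\ln|\Omega|+6E .
$$
Finally, $\mathbb E\,E=O(Jt\xi)$ by Proposition 5.2, and $\ln|\Omega|/J=O(1/Q)$. ∎

## Appendix D: Proof of Theorem 4.1

Consider the adversary of Section V-E. It uses only the keys of $A_0$ and of the blocks $A_a$ with $j_a=1$, all of which lie outside $T$. It performs at most $t+1$ completions, so $|Y|\le(t+1)Q\Gamma^2\le\Gamma^3$. Its total number of queries is at most $\Gamma^{16}+\Gamma^3+NQ\le\Gamma^{17}$.

Fix $j$. Obtain $X$ from $\tilde X$ by also replacing the values on $\Sigma\setminus(U\cup Y)$ by fresh signs. By (P4), given $(\mathcal B,G|_Y)$, the oracle $X$ equals $G$ on $U$ and is uniform elsewhere. It is therefore a hybrid oracle, and by construction $X[\Sigma\cup Y]=G$. Moreover, $h_j$ is independent of $(X,\tau)$ given $(\mathcal B,G|_Y)$. We obtain three estimates.

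- Given the adversary's completed view, $(X,\tau,h_j)$ is independent of $\Sigma$. Applying Lemma 5.2 to the points read in computing $V_{h_j}(X)$ gives $\mathbb E\|V_{h_j}(\tilde X)-V_{h_j}(X)\|\le4/Q$.
- By the definition of the loss, $\mathbb E\|V_{h_j}(X)-V(X[\Sigma])\|=\mathbb E\,L_j(h_j)$.
- By Proposition 5.1, $\mathbb E\|V(X[\Sigma])-V(G)\|=O(\xi)$.

Add these, average over $j$, and apply Proposition 5.3. The norm is a maximum over all headers, so the resulting bound applies to the actual header, however it was generated:
$$
\mathbb E\,\big|V_{h_j}(\tilde X)(C)-V(G)(C)\big|=O(t\xi).
$$

The set $T$ is uniform and is chosen independently of the scheme's randomness. Correctness therefore gives $\mathbb E[M\cdot V(G)(C)]\ge(1-2\varepsilon)/2$. The adversary succeeds with probability
$$
\frac12+\frac12\,\mathbb E\big[M\cdot V_{h_j}(\tilde X)(C)\big]\ \ge\ \frac34-\frac\varepsilon2-O(t\xi),
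$$
which is (4.1). ∎

## References

[1] A. Fiat and M. Naor, "Broadcast encryption," CRYPTO 1993.

[2] D. Boneh, C. Gentry and B. Waters, "Collusion resistant broadcast encryption with short ciphertexts and private keys," CRYPTO 2005.

[3] D. Naor, M. Naor and J. Lotspiech, "Revocation and tracing schemes for stateless receivers," CRYPTO 2001.

[4] D. Halevy and A. Shamir, "The LSD broadcast encryption scheme," CRYPTO 2002.

[5] M. T. Goodrich, J. Z. Sun and R. Tamassia, "Efficient tree-based revocation in groups of low-state devices," CRYPTO 2004.

[6] M. Luby and J. Staddon, "Combinatorial bounds for broadcast encryption," EUROCRYPT 1998.

[7] C. Gentry, Z. Ramzan and D. P. Woodruff, "Explicit exclusive set systems with applications to broadcast encryption," FOCS 2006.

[8] P. Austrin and G. Kreitz, "Lower bounds for subset cover based broadcast encryption," AFRICACRYPT 2008.

[9] R. Impagliazzo and S. Rudich, "Limits on the provable consequences of one-way permutations," STOC 1989.

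[10] B. Tang and J. Zhang, "Barriers to black-box constructions of traitor tracing systems," Cryptology ePrint Archive 2015/1070.

[11] M. Hajiabadi, R. Langrehr, A. O'Neill and M. Wang, "On the black-box complexity of private-key inner-product functional encryption," TCC 2024.

[12] C. Blundo, A. De Santis, A. Herzberg, S. Kutten, U. Vaccaro and M. Yung, "Perfectly-secure key distribution for dynamic conferences," CRYPTO 1992.

[13] D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan, "A tail bound for read-k families of functions," arXiv:1205.1478.

[14] C. Beck, R. Impagliazzo and S. Lovett, "Large deviation bounds for decision trees and sampling lower bounds for AC0-circuits," FOCS 2012.

[15] Y. Alekseev, M. Göös, K. Myasnikov, A. Riazanov and D. Sokolov, "Sampling permutations with cell probes is hard," arXiv:2512.02724.

[16] B. Barak and M. Mahmoody-Ghidary, "Merkle puzzles are optimal," CRYPTO 2009.

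[17] N. Littlestone and M. K. Warmuth, "The weighted majority algorithm," *Information and Computation*, 1994.

[18] R. O'Donnell and R. A. Servedio, "Learning monotone decision trees in polynomial time," *SIAM Journal on Computing*, 2007.

[19] O. Schramm and J. E. Steif, "Quantitative noise sensitivity and exceptional times for percolation," *Annals of Mathematics*, 2010.

[20] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
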